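# Schur Q-positivity of pfaffinants: a solution of the Lam–Pylyavskyy conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the cell transfer and sorting conjectures of Lam and Pylyavskyy for skew Schur $Q$-functions. We also settle their pfaffinant conjecture. For straight shapes it holds, together with its converse. For skew shapes it is false as stated, and we prove a corrected form. Finally, we extend the Temperley–Lieb pfaffinants to a basis of all pfaffinants with the three positivity properties that they sought. The proofs use Mirković–Vilonen cycles.

## 1. Introduction

We identify strict partitions with finite sets of positive integers. Let $Q_{\lambda/\mu}$ be the skew Schur $Q$-function, which is zero unless the diagram of $\lambda$ contains that of $\mu$. Write $f\le_Q g$ if $g-f$ is *$Q$-positive*, that is, a nonnegative combination of the $Q_\kappa$. Let $\vee$ and $\wedge$ denote componentwise maximum and minimum. If $\pi_1\ge\pi_2\ge\cdots$ are the combined parts of $\lambda$ and $\nu$, put $\mathrm{sort}_1(\lambda,\nu)=(\pi_1,\pi_3,\dots)$ and $\mathrm{sort}_2(\lambda,\nu)=(\pi_2,\pi_4,\dots)$.

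### Previous work

For ordinary Schur functions, Lam, Postnikov and Pylyavskyy [LPP] proved the cell transfer and sorting inequalities. They used the Temperley–Lieb immanants of Rhoades and Skandera [RS], whose Schur positivity rests on a theorem of Haiman [Ha]. Later advances include a crystal proof of this positivity [NP], Speyer's log-concavity theorem [Sp], and a Schur positive four functions theorem [CCPS].

Lam and Pylyavskyy [LP] introduced Temperley–Lieb pfaffinants and made three conjectures for $Q$-functions (Conjectures 46, 50 and 53 in the arXiv numbering, which we use throughout). They also noted that a pfaffian analogue of the whole dual canonical basis was missing. For the cell transfer difference, monomial positivity follows from [LP2], and positivity in peak functions was announced in [LP, Theorem 49]. To our knowledge all three conjectures have remained open, even for straight shapes.

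### Results

**Theorem 1.** *For all strict partitions $\lambda,\mu,\nu,\rho$:*

(a) $\;Q_{\lambda/\mu}Q_{\nu/\rho}\le_Q Q_{(\lambda\vee\nu)/(\mu\vee\rho)}\,Q_{(\lambda\wedge\nu)/(\mu\wedge\rho)}$.

(b) $\;Q_{\lambda/\mu}Q_{\nu/\rho}\le_Q Q_{\mathrm{sort}_1(\lambda,\nu)/\mathrm{sort}_1(\mu,\rho)}\,Q_{\mathrm{sort}_2(\lambda,\nu)/\mathrm{sort}_2(\mu,\rho)}$.

(c) *Write $Q_\alpha=Q_{\lambda/\mu}$ for a pair $\alpha=(\lambda,\mu)$. Let $f_1,\dots,f_4$ be finitely supported nonnegative functions on pairs, with $f_1(\alpha)f_2(\beta)\le f_3(\alpha\vee\beta)f_4(\alpha\wedge\beta)$ for all $\alpha,\beta$. Then*
$$\Big(\sum f_1(\alpha)Q_\alpha\Big)\Big(\sum f_2(\alpha)Q_\alpha\Big)\le_Q\Big(\sum f_3(\alpha)Q_\alpha\Big)\Big(\sum f_4(\alpha)Q_\alpha\Big).$$

Part (a) is Conjecture 50 of [LP]. Part (b) with $\mu=\rho=\emptyset$ is Conjecture 53. All three parts follow from one decomposition theorem.

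A *diagram* on a finite linearly ordered set is a noncrossing partial matching by arcs in which no unmatched (*free*) point lies under an arc. These are the left halves of the symmetric Temperley–Lieb diagrams of [LP]. For an assignment $\sigma$ of signs to the points, write $D\sim\sigma$ if the two ends of every arc of $D$ have opposite signs.

Let $M,M'$ be finite multisets of positive integers with multiplicities at most 2. Call an element of multiplicity one a *single*. Let $k_1<\dots<k_r$ be the singles of $M$, and $l_1>\dots>l_{r'}$ those of $M'$. Splittings $M=\lambda\uplus\nu$, $M'=\mu\uplus\rho$ into strict partitions correspond to words $\sigma\in\{\pm1\}^{r+r'}$ by
$$\sigma_j=+1\iff k_j\in\lambda\quad(j\le r),\qquad \sigma_{r+j}=+1\iff l_j\in\rho\quad (j\le r').$$

**Theorem 2.** *There are unique symmetric functions $F_D=F_D(M,M')$, indexed by the diagrams on $\{1,\dots,r+r'\}$, such that for all splittings*
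$$Q_{\lambda/\mu}Q_{\nu/\rho}=\sum_{D\sim\sigma}F_D .$$
*Every $F_D$ is $Q$-positive.*

A *pfaffinant* of a skew-symmetric $2m\times2m$ matrix $(a_{ij})$ is a linear combination of the monomials $\prod_{(i<j)\in\pi}a_{ij}$, where $\pi$ runs over perfect matchings. Let $\mathrm{pf}_I$ be the subpfaffian on an even subset $I$, and let $\bar I$ be the complement. We regard $I$ as a sign word, with $+1$ on $I$.

For $\lambda_1\ge\dots\ge\lambda_{2m}\ge0$, let $A_\lambda$ be the skew-symmetric matrix with entries $Q_{(\lambda_i,\lambda_j)}$ for $i<j$, where $Q_{(k,k)}=0$. Then $\mathrm{pf}_I(A_\lambda)=Q_{\lambda_I}$ if the entries of $\lambda_I=(\lambda_i)_{i\in I}$ are distinct, and it is zero otherwise [Ma, III.8].

**Theorem 3.** *Let $f=\sum_I c_I\,\mathrm{pf}_I\,\mathrm{pf}_{\bar I}$ with real $c_I$. For each diagram $D$ on $\{1,\dots,2m\}$ put $c_D=\sum_{I:\,D\sim I}c_I$. The following are equivalent.*

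(a) *$c_D\ge0$ for all $D$.*

(b) *$f(A_\lambda)$ is $Q$-positive for all $\lambda_1\ge\dots\ge\lambda_{2m}\ge0$.*

(c) *The coefficient of $x_1x_2\cdots x_{|\lambda|}$ in $f(A_\lambda)$ is nonnegative for all $\lambda_1>\dots>\lambda_{2m}>0$.*

The $c_D$ are the coefficients in the formal expansion of $f$ into diagram pfaffinants, so (a) is *network positivity* [LP, Theorem 33]. Thus (a)⇒(b) is Conjecture 46 for straight shapes.

That conjecture was also stated for the skew matrices $A_{\lambda/\mu}$ of [LP], and in that form it is false. The pfaffinant $a_{13}a_{24}-a_{14}a_{23}$ satisfies (a), but on $A_{(3,2)/(2,1)}$ it equals $Q_2-Q_1^2=-Q_2$. Theorem 2 is the corrected skew statement: the points must be reordered, and the signs attached to the inner shapes reversed.

Now let $\mathcal N$ be a planar acyclic network with nonnegative edge weights, whose $2m$ sources and whose sinks lie in order on two disjoint boundary arcs. Stembridge's skew-symmetric matrix $A(\mathcal N)$ has as $(i,j)$ entry, for $i<j$, the total weight of pairs of disjoint paths from sources $i,j$ to the sinks (see [LP, §3]).

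**Theorem 4.** *The $(2m-1)!!$-dimensional space of pfaffinants has a basis $\mathcal B_m$ with the following properties.*

(a) *Every product $\mathrm{pf}_{I_1}\cdots\mathrm{pf}_{I_k}$ over a partition of $\{1,\dots,2m\}$ into even blocks is a nonnegative integer combination of $\mathcal B_m$.*

(b) *$f(A_\lambda)$ is $Q$-positive for all $f\in\mathcal B_m$ and all $\lambda_1\ge\dots\ge\lambda_{2m}\ge0$.*

(c) *$f(A(\mathcal N))\ge0$ for all $f\in\mathcal B_m$ and all $\mathcal N$.*

(d) *$\mathcal B_m$ contains the Temperley–Lieb pfaffinants of [LP, Definition 10].*

Section 7 proves a cell transfer inequality for minuscule weights in every Lie type.

The proofs have two main steps. First, Mirković–Vilonen (MV) basis elements for spin groups specialize to $Q$-positive functions, because MV cycles are effective. (Lam and Rietsch [LR] earlier used MV cycles to compare Schubert positivity with total positivity.) Second, for twice a minuscule weight the dual MV basis consists of monomials in the Chevalley generators, and monomials can be computed with diagrams. The argument does not give a combinatorial rule for the coefficients of $F_D$.

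## 2. The Mirković–Vilonen basis

Let $G$ be a simple, simply connected complex group with maximal unipotent subgroup $N$, Chevalley generators $e_i$ and simple roots $\alpha_i$. Put $e_i^{(k)}=e_i^k/k!$. The ring $\mathbb C[N]$ is graded by weight, and hence by *degree*, where each simple root counts 1. Define
$$\partial_if(u)=\tfrac{d}{dt}\Big|_0f(u\exp te_i),\qquad \partial_i^*f(u)=\tfrac{d}{dt}\Big|_0f(\exp(te_i)\,u).$$
Each $\partial_i$ commutes with each $\partial_j^*$, and only constants are killed by all the $\partial_i$.

Let $V(\eta)$ be the irreducible module with highest vector $v_\eta$, and let $v_\eta^*$ be the coordinate of that vector. The map $\Psi_\eta:V(\eta)\to\mathbb C[N]$ given by $\Psi_\eta(v)(u)=v_\eta^*(uv)$ is injective and intertwines $e_i$ with $\partial_i$. We regard $V(\eta)^*$ as a right module.

Let $\mathrm{Gr}$ be the affine Grassmannian of the Langlands dual group, with spherical orbits $\mathrm{Gr}^\eta$ and opposite semi-infinite orbits $S_\pm^\theta$. Let $\mathcal L$ be the ample generator of the Picard group on each component. An *MV cycle of type $(\eta,\theta)$* is an irreducible component of $\overline{S_+^\eta\cap S_-^\theta}$. It is projective of dimension $\mathrm{ht}(\eta-\theta)$, and it determines its type. The weight lattice acts on $\mathrm{Gr}$ by translations, which permute the MV cycles.

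We use four known facts.

**(F1)** [MV, An, BKK]. For dominant $\eta$, the module $V(\eta)=IH^*(\overline{\mathrm{Gr}^\eta})$ has a basis $\{v_Z\}$ indexed by the MV cycles of types $(\eta,\cdot)$ contained in $\overline{\mathrm{Gr}^\eta}$. Every MV cycle has a translate of this kind for each sufficiently dominant $\eta$. The function $b_Z=\Psi_\eta(v_Z)$ depends only on the translation class of $Z$ and has degree $\dim Z$. These functions form a basis $\mathbb B$ of $\mathbb C[N]$ consisting of weight vectors. We extend $Z\mapsto b_Z$ linearly.

**(F2)** [BKK, Theorem 1.3 and §2.3]. For $b\in\mathbb B$ let $\varepsilon_i(b)$ be the largest $k$ with $\partial_i^kb\ne0$. Then $\partial_i^k/k!$ maps $\{b\in\mathbb B:\varepsilon_i(b)=k\}$ injectively into $\mathbb B$. A product of elements of $\mathbb B$ is a nonnegative integer combination of $\mathbb B$.

**(F3)** [MV, §3], [BKK, Theorem 1.3]. The boundary of $S_\pm^\theta$ in its closure is the zero set of a section of $\mathcal L$. Let $Z$ have type $(\eta,\theta)$. The sections for $S_-^\theta$ and $S_+^\eta$ cut out divisors $\sum_iE_iZ$ and $\sum_iE_i^*Z$ on $Z$. Here $E_iZ$ and $E_i^*Z$ are effective sums of MV cycles of types $(\eta,\theta+\alpha_i)$ and $(\eta-\alpha_i,\theta)$ respectively. There are constants $q_i>0$ with
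$$\partial_ib_Z=q_i^{-1}b_{E_iZ}.$$
(Each $S_\pm^\theta$ is an increasing union of affine spaces, so these sections are unique up to scalars. Hence $E_i$ and $E_i^*$ commute with translations.)

**(F4)** [Gi], [YZ, Theorem 1.1 and §3]. Let $\tilde e=\sum q_ie_i$, the action of $c_1(\mathcal L)$, and let $N^{\tilde e}$ be its centralizer in $N$. The spectrum of the Pontryagin ring $H_*(\mathrm{Gr};\mathbb C)$ is the product of the center of $G$ with $N^{\tilde e}$. A point $u\in N^{\tilde e}$ thus gives a linear form $\xi_u$ on $H_*(\mathrm{Gr})$, and $u$ acts on every $V(\eta)$ as cup product with $\xi_u$.

Let $\mathcal C$ be the cone of nonnegative real combinations of $\mathbb B$.

**Lemma 5.** *The cone $\mathcal C$ is stable under all $\partial_j$ and $\partial_j^*$.*

*Proof.* For $\partial_j$ this is (F3). We prove $\partial_j^*b_Z=q_j^{-1}b_{E_j^*Z}$ by induction on $d=\dim Z$. For $d=0$ both sides vanish. For $d=1$ the constants $\partial_j^*b_Z$ and $\partial_jb_Z$ are equal. The zero-cycles $E_jZ$ and $E_j^*Z$ both have degree $\deg\mathcal L|_Z$ if $\eta-\theta=\alpha_j$, and both vanish otherwise. So the claim follows from (F3).

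Let $d\ge2$. The two divisors on $Z$ have no common component, because their components have different types. Intersecting with them in either order therefore gives the same cycle [Fu, Theorem 2.4]. Separating types gives $E_j^*E_iZ=E_iE_j^*Z$. By induction, for every $i$,
$$\partial_i\partial_j^*b_Z=\partial_j^*\partial_ib_Z=(q_iq_j)^{-1}b_{E_j^*E_iZ}=\partial_i\big(q_j^{-1}b_{E_j^*Z}\big).$$
Hence $\partial_j^*b_Z-q_j^{-1}b_{E_j^*Z}$ is constant. It is homogeneous of positive degree, so it is zero. ∎

Use the Iwahori subgroup attached to the negative Borel subgroup. Its orbits on $\mathrm{Gr}$ are the Schubert cells. If $\omega$ is minuscule, then $\mathrm{Gr}^\omega$ is a closed flag variety, and the cycles indexing the basis of $V(\omega)$ are its Schubert varieties.

**Lemma 6.** *Let $\omega$ be minuscule and $e=\sum e_i$. Suppose $\mathrm{Gr}^\omega$ contains every $d$-dimensional Schubert cell of its component of $\mathrm{Gr}$. Then each $b\in\mathbb B$ of degree $d$ agrees on $N^e$ with a nonnegative combination of elements of $\mathbb B\cap\Psi_\omega(V(\omega))$.*

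*Proof.* A positive torus element conjugates $e$ to $\tilde e$ and rescales each element of $\mathbb B$ by a positive number. So we may replace $e$ by $\tilde e$.

Write $b=\Psi_\eta(v_Z)$ with $\eta$ congruent to $\omega$ modulo the root lattice. Then $Z$ lies in the component of $\mathrm{Gr}^\omega$. The canonical map $IH^*(\overline{\mathrm{Gr}^\eta})\to H_*(\overline{\mathrm{Gr}^\eta})$ is $H^*(\mathrm{Gr})$-linear. By the construction of the MV basis, it sends $v_Z$ to the fundamental class $[Z]$, and in particular $v_\eta$ to the class of a point. So (F4) gives
$$b_Z(u)=\langle\xi_u,[Z]\rangle\qquad(u\in N^{\tilde e}).\tag{1}$$

The Iwahori subgroup acts on $\overline{\mathrm{Gr}^\eta}$ through a connected solvable group with finitely many orbits. Borel's fixed point theorem, applied to the Chow variety, shows that $[Z]$ is a nonnegative combination of $d$-dimensional Schubert classes (see [FMSS]). By hypothesis these are classes of Schubert varieties in $\mathrm{Gr}^\omega$. Apply (1) to each of them. ∎

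**Lemma 7.** *Suppose $e_i^3=0$ on $V(\eta)$ for all $i$. Let $\{v^*\}$ be dual to the MV basis $\{v\}$. For each basis vector $v\ne v_\eta$ there are a basis vector $v_0$ and an index $i$ with*
$$v^*=v_0^*\,e_i^{(k)},$$
*where $k=2$ if $\langle\mathrm{wt}\,v,\alpha_i^\vee\rangle=-2$, and $k=1$ otherwise.*

*Proof.* Choose $i$ with $e_iv\ne0$. All irreducible summands for the $i$-th $\mathfrak{sl}_2$ have dimension at most 3. So $e_i^2$ is injective on the weight space of $v$ if $\langle\mathrm{wt}\,v,\alpha_i^\vee\rangle=-2$, and zero on it otherwise. In both cases $\varepsilon_i(v)=k$, and $\varepsilon_i\le k$ for all basis vectors of this weight. By (F2), $e_i^{(k)}$ sends those with $\varepsilon_i=k$ to distinct basis vectors and kills the others. Take $v_0=e_i^{(k)}v$. ∎

**Corollary 8.** *Let $\omega$ be minuscule, $\mathbb S=V(\omega)^*$, and $w_\emptyset=v_\omega^*\otimes v_\omega^*$. Let $\varphi$ be a linear form on $\mathbb S\otimes\mathbb S$ with $\varphi(w_\emptyset e_{i_1}\cdots e_{i_d})\ge0$ for all words, including the empty word. Then the function $u\mapsto\varphi(w_\emptyset u)$ lies in $\mathcal C$.*

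*Proof.* The vector $w_\emptyset$ generates $V(2\omega)^*$. Since $e_i^2=0$ on $\mathbb S$, we have $e_i^3=0$ on $V(2\omega)$. Summing over the MV basis of $V(2\omega)$,
$$w_\emptyset u=\sum_v\Psi_{2\omega}(v)(u)\,v^*.\tag{2}$$
By Lemma 7 and induction, each $v^*$ is a positive multiple of some $w_\emptyset e_{i_1}\cdots e_{i_d}$. So $\varphi(v^*)\ge0$. ∎

## 3. Spin modules and $Q$-functions

Let $n\ge3$. In type $B_n$, let $\omega$ be the spin weight. The module $\mathbb S=V(\omega)^*$ has a basis $s_\lambda$, $\lambda\subseteq\{1,\dots,n\}$, with $s_\emptyset=v_\omega^*$. The generator $e_0$ adjoins the part 1. For $1\le i<n$, the generator $e_i$ replaces the part $i$ by $i+1$. The result is zero when the operation is impossible or would repeat a part. In other words, $e_i$ adds a box of content $i$ to the shifted diagram, where content means column minus row.

In type $D_{n+1}$ the same space is a half-spin module. Adjoin a part 0 when needed, so that $\lambda$ becomes an even subset of $\{0,\dots,n\}$. The Chevalley generators are $e_0',e_0'',e_1,\dots,e_{n-1}$. Here $e_0'$ replaces 0 by 1, and $e_0''$ adjoins both 0 and 1. The sum $e_0=e_0'+e_0''$ acts as before.

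In both types $e=e_0+\dots+e_{n-1}$ is the sum of the Chevalley generators. Let $p_{\lambda/\mu}(u)$ be the coefficient of $s_\lambda$ in $s_\mu u$, and let $p_\lambda=p_{\lambda/\emptyset}$. By (F2), the $p_\lambda$ are exactly the elements of $\mathbb B\cap\Psi_\omega(V(\omega))$. Put
$$T(x)=\big(\exp xe_{n-1}\cdots\exp xe_0\big)\big(\exp xe_0\cdots\exp xe_{n-1}\big)\in N.$$
Since $T(0)=1$, the formula $\mathrm{ev}(f)=f(T(x_1)T(x_2)\cdots)$ defines a ring homomorphism from $\mathbb C[N]$ to power series in $x_1,x_2,\dots$.

**Proposition 9.** *In types $B_n$ and $D_{n+1}$ we have $\mathrm{ev}(p_{\lambda/\mu})=Q_{\lambda/\mu}$. If $f\in\mathcal C$ is homogeneous of degree $d<n$, then $\mathrm{ev}(f)$ is $Q$-positive.*

*Proof.* On $\mathbb S$ we have $\exp xe_i=1+xe_i$. The first half of $T(x_k)$ adds boxes in strictly decreasing order of content. So it adds, once each, the skew shapes with no two boxes in a row. Label these boxes $k'$. The second half likewise adds the skew shapes with no two boxes in a column. Label those $k$. This is the tableau definition of $Q_{\lambda/\mu}$.

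The $Q_{\lambda/\mu}$ are symmetric, so $T(x)$ and $T(y)$ commute on $\mathbb S$. Differentiating at $y=0$ shows that $T(x)$ commutes with $2e$ on $\mathbb S$. The Lie algebra acts faithfully, so $T(x)\in N^e$.

By Bott's theorem [Bo], each component of $\mathrm{Gr}$ has cell generating function $\prod_j(1-t^{m_j})^{-1}$, where the $m_j$ are the exponents. These are $1,3,\dots,2n-1$, together with $n$ in type $D_{n+1}$. For $d<n$, the number of $d$-cells is therefore the number of partitions of $d$ into odd parts. By Euler's identity this equals the number of strict partitions of $d$, which is the number of $d$-cells of $\mathrm{Gr}^\omega$.

So Lemma 6 applies, and $f=\sum c_\kappa p_\kappa$ on $N^e$ with all $c_\kappa\ge0$. Hence $\mathrm{ev}(f)=\sum c_\kappa Q_\kappa$. ∎

## 4. Proof of Theorem 2

Work in type $B_n$. Let $K$ be a multiset in $\{1,\dots,n\}$ with multiplicities $K_i\le2$. A splitting $K=\lambda\uplus\nu$ is a sign word $\sigma$ on the singles of $K$, taken in increasing order, with $+1$ for $\lambda$. For a diagram $D$ on these singles, define the *diagram vector*
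$$w_{K,D}=\sum_{\sigma:\,D\sim\sigma}s_\lambda\otimes s_\nu .$$
The empty multiset gives $w_\emptyset$.

**Lemma 10.**

(a) *The diagram vectors are linearly independent.*

(b) *Each $w_{K,D}\,e_i$ is a nonnegative multiple of a diagram vector.*

(c) *Each diagram vector is a positive multiple of some $w_\emptyset e_{i_1}\cdots e_{i_d}$.*

*Proof.* (a) Order the words lexicographically, with $+$ before $-$. The first word compatible with $D$ has $-$ exactly at the right ends of arcs. This word determines $D$ by bracket matching. So the diagram vectors have distinct leading terms.

(b) For $i\ge1$ the result is zero except in the following cases, listed by the change in $(K_i,K_{i+1})$.

- $(1,0)\to(0,1)$ or $(2,1)\to(1,2)$. The single moves and keeps its sign.
- $(2,0)\to(1,1)$. An arc $(i,i+1)$ is created.
- $(1,1)\to(0,2)$. Only terms with opposite signs at $i,i+1$ survive, and these two singles disappear. If they were joined to each other, or were both free, we get a factor 2. If they lay on different arcs, the other ends of those arcs become joined. If exactly one was free, the partner of the other becomes free.

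For $i=0$ there are three cases. If $K_1=0$, a free point is created at 1. If $K_1=1$, that single disappears; we get a factor 2 if it was free, and otherwise its partner becomes free. If $K_1=2$, the result is zero.

Joining two arcs at adjacent ends creates no crossing and covers no free point. An arc with an end at 1, or next to a free point, lies under no other arc. So the result is always a diagram.

(c) Use induction on the sum of the elements of $K\neq\emptyset$. In each case below, $w'$ is a diagram vector with smaller sum.

If $K_i<K_{i+1}$ for some $i\ge1$, then $w_{K,D}=w'e_i^{(k)}$, where $k=K_{i+1}-K_i$ and $w'$ is obtained by exchanging the sites $i$ and $i+1$. If $K_1=2$, then $w_{K,D}=w'e_0^{(2)}$. Otherwise $K=\{1,\dots,j\}$ for some $j$. If $D$ has an arc, it has one of the form $(i,i+1)$, which is created by $e_i$. If not, 1 is a free point, which is created by $e_0$. ∎

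*Proof of Theorem 2.* Uniqueness follows from the triangularity in Lemma 10(a).

Let $d=\sum M-\sum M'$. Choose $L\ge1$ at least as large as all elements of $M$ and $M'$, and choose $n>\max(d,L+r',2)$. Introduce extra sites $z_j=L+j$ for $1\le j\le r'$. Let $w$ be the diagram vector on $M'\uplus\{z_1,\dots,z_{r'}\}$ with the nested arcs $(l_j,z_j)$. Writing $z(\mu)=\{z_j:l_j\in\mu\}$, we have
$$w=\sum_{\mu\uplus\rho=M'}s_{\mu\cup z(\rho)}\otimes s_{\rho\cup z(\mu)}.$$

Let $K=M\uplus\{z_1,\dots,z_{r'}\}$, which has $r+r'$ singles. By Lemma 10(a), there is a linear form $\varphi_D$ equal to 1 on $w_{K,D}$ and 0 on all other diagram vectors. By Lemma 10(b) and Corollary 8, the function $u\mapsto\varphi_D(w_\emptyset u)$ lies in $\mathcal C$. By Lemma 10(c), the function
$$f_D(u)=\varphi_D(wu)$$
is obtained from it by operators $\partial_i^*$ and a positive scalar. So $f_D\in\mathcal C$ by Lemma 5.

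By Lemma 10(b), $wu$ lies in the span of the diagram vectors. Hence $f_D(u)$ is the coefficient of $w_{K,D}$ in $wu$, and $f_D$ is homogeneous of degree $d$.

Now compute the coefficient of $s_{\lambda\cup z(\rho)}\otimes s_{\nu\cup z(\mu)}$ in $wu$ in two ways. The sign word of this tensor is the word $\sigma$ of the theorem, so the coefficient is $\sum_{D\sim\sigma}f_D(u)$.

On the other hand, for $i\ge L$ the generator $e_i$ raises by one the total number of parts exceeding $i$, and no other generator changes that number. The number is the same for $w$ and for our tensor. So only $e_0,\dots,e_{L-1}$ contribute, and these leave the extra sites unchanged. Only one term of $w$ therefore contributes, and
$$p_{\lambda/\mu}\,p_{\nu/\rho}=\sum_{D\sim\sigma}f_D .$$
Put $F_D=\mathrm{ev}(f_D)$ and apply Proposition 9. ∎

## 5. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Fix $M$ and $M'$. Encode $\sigma$ by heights $H_0,\dots,H_{r+r'}$, with $H_r=0$ and $H_{j-1}-H_j=\sigma_j$. Let $\lambda'_k$ be the number of parts of $\lambda$ that are at least $k$. Then
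$$H_{j-1}=\lambda'_{k_j}-\nu'_{k_j}\quad(1\le j\le r),\qquad H_{r+j}=\mu'_{l_j}-\rho'_{l_j}\quad(1\le j\le r').$$
The points under an arc are matched among themselves. By induction on the nesting of arcs,
$$D\sim\sigma\iff H_{i-1}=H_j\ \text{ for every arc }(i,j)\text{ of }D.\tag{3}$$

The operations in (a) and (b) preserve $M$ and $M'$. Since $(\lambda\vee\nu)'=\max(\lambda',\nu')$ and $(\lambda\wedge\nu)'=\min(\lambda',\nu')$, cell transfer replaces each $H_j$ by $|H_j|$. Sorting replaces $H_j$ by its residue in $\{0,1\}$ modulo 2. Both operations preserve equalities between heights. By (3), every $F_D$ occurring on the left also occurs on the right. Theorem 2 now gives (a) and (b).

For (c) we use, as in [CCPS], Reuter's inequality [CCPS, Theorem 1.2]. It says that if nonnegative functions on the subsets of a finite set satisfy $g_1(X)g_2(Y)\le g_3(X\cup Y)g_4(X\cap Y)$, then
$$\sum_X g_1(X)g_2(\bar X)\le\sum_X g_3(X)g_4(\bar X).$$

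Expand both sides of (c) by Theorem 2. It suffices to prove $\sum f_1(\alpha)f_2(\beta)\le\sum f_3(\alpha)f_4(\beta)$, where the sums run over the pairs $(\alpha,\beta)$ that have given $M$, $M'$ and $(|H_j|)_j$ and are compatible with a given $D$. We may assume that such a pair exists.

On $\{j:H_j\ne0\}$ take the equivalence relation generated by identifying consecutive indices, and identifying $i-1$ with $j$ for each arc $(i,j)$. By (3), our pairs correspond to the choices of a sign for $H$ on each class. For a set $X$ of classes, let $\alpha_X$ be the first member of the pair whose height is positive exactly on $X$. The second member is $\alpha_{\bar X}$, since exchanging the two members negates $H$.

The sums $\lambda'+\nu'$ and $\mu'+\rho'$ are fixed, so $\alpha_{X\cup Y}=\alpha_X\vee\alpha_Y$ and $\alpha_{X\cap Y}=\alpha_X\wedge\alpha_Y$. Apply Reuter's inequality to $g_i(X)=f_i(\alpha_X)$. ∎

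*Proof of Theorem 3.* (a)⇒(b). If a value occurs at least three times in $\lambda$, then $f(A_\lambda)=0$. Otherwise let $M$ be the multiset of positive entries, and let $M'=\emptyset$. Extend each diagram $D$ on the singles of $M$ to a diagram $\hat D$ on the positions $1,\dots,2m$, by joining equal entries with an arc and leaving a single zero free. Theorem 2 gives
$$(\mathrm{pf}_I\,\mathrm{pf}_{\bar I})(A_\lambda)=\sum_{D:\,\hat D\sim I}F_D,$$
where both sides vanish if $I$ fails to separate two equal entries. Thus $f(A_\lambda)=\sum_Dc_{\hat D}F_D$ is $Q$-positive.

(b)⇒(c) is clear.

(c)⇒(a). The map sending a symmetric function $g$ of degree $d$ to $[x_1\cdots x_d]g/d!$ is multiplicative. By Schur's formula for the number of standard shifted tableaux [Ma, III.8], it sends $Q_\lambda$ to
$$\frac{2^{|\lambda|}}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.$$
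So (c) says that
$$\sum_Ic_I\prod_{\substack{i<j\\ \{i,j\}\subseteq I\text{ or }\{i,j\}\subseteq\bar I}}\frac{z_i-z_j}{z_i+z_j}\ \ge0\tag{4}$$
for all integers $z_1>\dots>z_{2m}>0$. By homogeneity and continuity, (4) holds for all real $z_1\ge\dots\ge z_{2m}>0$.

Fix $D$. If it has an arc, choose one of the form $(i,i+1)$, and set $z_i=z_{i+1}$ with no other coincidences. The terms in which $I$ does not separate $i$ and $i+1$ vanish. In every other term, the factors involving $i$ or $i+1$ multiply to $\prod_{k\ne i,i+1}|z_i-z_k|/(z_i+z_k)$. This is positive and independent of $I$.

Dividing by it gives an inequality of the form (4) in the remaining variables, summed over those $I$ that separate $i$ and $i+1$. Repeat until all arcs of $D$ are removed. Then let the ratios of consecutive remaining variables tend to infinity. The limit is $c_D\ge0$. ∎

## 6. Proof of Theorem 4

Work in type $D_{n+1}$. Identify $\mathbb S$ with the even part of the exterior algebra on $\zeta_0,\dots,\zeta_n$, by $s_\lambda=\zeta_{\lambda_1}\wedge\zeta_{\lambda_2}\wedge\cdots$. The standard description of the big cell of pure spinors is
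$$s_\emptyset u=\exp\Big(\sum_{i>j}a_{ij}(u)\,\zeta_i\wedge\zeta_j\Big),$$
where $a(u)$ ranges over all skew-symmetric matrices as $u$ ranges over $N$. So the $a_{ij}$ with $i>j$ generate a polynomial ring $R\subseteq\mathbb C[N]$.

For a pfaffinant $f$ and a weakly decreasing sequence $\lambda$ in $\{0,\dots,n\}$, let $f[\lambda]\in R$ be the value of $f$ on the matrix $(a_{\lambda_i\lambda_j})$. Then $\mathrm{pf}[\lambda]=p_\lambda$ when the entries are distinct. By Proposition 9, $\mathrm{ev}(f[\lambda])=f(A_\lambda)$.

In this section $\partial_0$ denotes the derivation attached to $e_0'$. Each $\partial_i$, $0\le i<n$, acts on the generators of $R$ by substituting $i$ for an index $i+1$, and kills generators without that index. Hence:

$(*)$ If $i+1$ occurs exactly once in $\lambda$, then $\partial_if[\lambda]=f[\lambda^-]$, where $\lambda^-$ has that entry lowered to $i$.

**Construction.** The products of $k$ functions $p_\lambda$ span $\Psi_{k\omega}(V(k\omega))$, and $R$ is the union of these spaces. By (F1), $R$ is spanned by a subset of $\mathbb B$. For a strictly decreasing sequence $J$ of length $2m$, the map $f\mapsto f[J]$ identifies the pfaffinants with a weight space of $R$. So
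$$\mathcal B_m=\{f:\ f[J]\in\mathbb B\}$$
is a basis of the pfaffinants.

This basis does not depend on $J$. If $i+1\in J$ and $i\notin J$, then $\partial_i$ is injective on this weight space and $\partial_i^2$ vanishes on it. By (F2) and $(*)$, the sequences $J$ and $J^-$ give the same basis. Such moves connect all $J$.

It does not depend on $n$ either. Let $G'\subset G$ be the subgroup for a smaller value of $n$, with unipotent subgroup $N'$. The neutral component of the affine Grassmannian for $G'$ embeds in $\mathrm{Gr}$ compatibly with the semi-infinite orbits. By dimension, its MV cycles are MV cycles for $G$.

The bundle $\mathcal L$ restricts to a positive power of the ample generator. So the two versions of $q_i^{-1}E_i$ on these cycles differ by a constant. That constant is 1, because (F2) gives $\partial_ib_Z=1$ for the curve of type $(0,-\alpha_i)$. By (F3) and induction on dimension, $b_Z$ restricts on $N'$ to the function $b_Z$ for $G'$. Finally, restriction is an isomorphism on the weight spaces for weights in the root lattice of $G'$, and it preserves the $a_{ij}$.

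**Proof of (a).** Each such product is a product of elements $p_\lambda\in\mathbb B$. Apply (F2).

**Proof of (b).** Choose $J$ with all entries larger than $\lambda_1$, and choose $n>\max(|\lambda|,\max J)$. Lower the last entry of $J$, one step at a time, to $\lambda_{2m}$. Then lower the preceding entry to $\lambda_{2m-1}$, and so on. The entry being lowered always occurs exactly once. So $f[\lambda]\in\mathcal C$ by $(*)$ and Lemma 5. Its degree is $|\lambda|<n$, and Proposition 9 applies.

**Proof of (c).** Let $N_{\ge0}$ be the monoid generated by the exponentials of nonnegative multiples of the Chevalley generators. By (F3) and Taylor expansion, elements of $\mathcal C$ are nonnegative on $N_{\ge0}$. So each $f[J]$ with $f\in\mathcal B_m$ is nonnegative on the closure $\mathcal X$ of $\{a(u):u\in N_{\ge0}\}$. The set $\mathcal X$ is stable under the right action of $N_{\ge0}$.

Lusztig's monoid $G_{\ge0}$ is generated by $N_{\ge0}$, its opposite $N^-_{\ge0}$ and the positive torus $H_{>0}$. It equals $N^-_{\ge0}H_{>0}N_{\ge0}$ [Lu, §2]. Hence $s_\emptyset G_{\ge0}=\mathbb R_{>0}\,s_\emptyset N_{\ge0}$.

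It follows that $\mathcal X$ is stable under $a\mapsto g^tag$ whenever $g\in GL_{n+1}$ is positive diagonal or is an elementary bidiagonal matrix with nonnegative entries. By the Loewner–Whitney theorems, products of such matrices are dense among totally nonnegative matrices. So $\mathcal X$ is stable under all totally nonnegative $g$.

Let $\Omega_k$ be the skew-symmetric matrix with entries 1 for $k\ge i>j\ge0$ and zero rows beyond $k$. Its spinor is $\sum s_\lambda$, summed over the strict partitions with parts at most $k$. We have $\Omega_0=0\in\mathcal X$. For $k<n$, apply to $\Omega_k$ the totally nonnegative map that fixes $\zeta_0$, sends $\zeta_i$ to $\zeta_{i+1}$ for $0<i<n$, and kills $\zeta_n$. Then apply $\exp e_0=\exp e_0'\exp e_0''$. The result is $\Omega_{k+1}$. So all $\Omega_k$ lie in $\mathcal X$.

Let $\mathcal N$ have $k$ sinks and path matrix $P$, and take $n$ large. By Lindström's lemma, $P$ is totally nonnegative and
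$$A(\mathcal N)_{ij}=\sum_{c<d}(P_{ic}P_{jd}-P_{id}P_{jc}).$$
Put $g_{k-c,\,2m-i}=P_{ic}$, with all other entries zero. Then $g$ is totally nonnegative, and $A(\mathcal N)$ is the submatrix of $g^t\Omega_{k-1}g\in\mathcal X$ on $J=(2m-1,\dots,0)$. This proves (c).

**Proof of (d).** We use dotted diagrams, as in [LS]. Consider the space spanned by all pairs of subsets of $\{0,\dots,n\}$, of either parity, with the same rules for the generators. A *dotted diagram* on the singles of a multiset is a noncrossing perfect matching in which some outermost arcs are dotted. Its vector is the sum of the splittings that have opposite signs on plain arcs and equal signs on dotted arcs.

The operators $e_0',e_1,\dots,e_{n-1}$ act as in Lemma 10(b). They move a single, create a plain arc, or contract two adjacent singles. Contracting the two ends of one arc gives a factor 2 if it is plain and 0 if it is dotted. Contracting ends of different arcs joins them, and the dots add modulo 2. Dotted arcs remain outermost. A divided square changes multiplicities $(2,0)$ to $(0,2)$ with coefficient 1, and is zero otherwise.

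Let $\tau$ toggle membership of 0 in both subsets. Then $e_0''=\tau e_0'\tau$. The map $\tau$ permutes the dotted diagram vectors: it exchanges multiplicities 0 and 2 at the site 0, or toggles the dot on the arc ending there.

So each generator and each divided square sends a dotted diagram vector to another one or to zero, apart from the factor 2. That factor arises only when a first power lands in a weight for which Lemma 7 prescribes $k=2$. By Lemma 7 and induction, every dual MV basis vector of $V(2\omega)^*$ is a dotted diagram vector.

A dotted diagram vector on the set $J$ lies in $\mathbb S\otimes\mathbb S$ exactly when it has an even number of plain arcs. Erasing the dotted arcs gives a bijection onto the diagrams $D$ on $2m$ points with an even number of arcs. Its inverse joins the first free point to the second, the third to the fourth, and so on.

The vector attached to $D$ contains the splitting $(I,\bar I)$ exactly when $D\sim I$ and $I$ separates none of these pairs of free points. This is the condition $D\in\mathcal D_{\max}(I)$ of [LP, Lemma 9].

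Let $b_D\in\mathcal B_m$ be the coefficient of this vector in (2), with $b_D=0$ if the vector is not in the dual basis. Comparing coefficients in (2) gives
$$\mathrm{pf}_I\,\mathrm{pf}_{\bar I}=\sum_{D\in\mathcal D_{\max}(I)}b_D .$$
By [LP, Theorem 13 and Proposition 18], the unique solution of this system is the family of Temperley–Lieb pfaffinants $\mathrm{Pfaf}_D$. These are nonzero by [LP, Theorem 20]. So $\mathrm{Pfaf}_D=b_D\in\mathcal B_m$. ∎

For example, $\mathcal B_2=\{\mathrm{pf},\ a_{14}a_{23},\ a_{13}a_{24}-a_{14}a_{23}\}$. (The second row of the table in [LP, Example 11] omits one summand required by Definition 10 there.)

## 7. Cell transfer in all Lie types

Let $\omega$ be any minuscule weight of $G$. The weights of $V(\omega)$ are indexed by the order ideals $\lambda$ of the minuscule poset, whose elements are colored by simple roots. On the dual MV basis $\{s_\lambda\}$, the generator $e_i$ adds an element of color $i$ when possible and gives zero otherwise. Let $X_\lambda\subseteq\mathrm{Gr}^\omega$ be the corresponding Schubert variety, and let $p_\lambda=b_{X_\lambda}$.

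**Theorem 11.** *For all order ideals $\lambda,\nu$ we have $p_{\lambda\cup\nu}\,p_{\lambda\cap\nu}-p_\lambda p_\nu\in\mathcal C$. Consequently, in the Pontryagin ring $H_*(\mathrm{Gr})$,*
$$[X_{\lambda\cup\nu}]\,[X_{\lambda\cap\nu}]-[X_\lambda]\,[X_\nu]$$
*is a nonnegative combination of affine Schubert classes.*

*Proof.* We check the hypothesis of Corollary 8 by a variant of the argument of [LP2]. The coefficient of $s_\lambda\otimes s_\nu$ in $w_\emptyset e_{i_1}\cdots e_{i_d}$ counts pairs of increasing labelings of $\lambda$ and $\nu$. Together the two labelings use each of $1,\dots,d$ once, with the label $k$ on an element of color $i_k$. Extend both labelings by $\infty$ to $\lambda\cup\nu$.

Group the pairs by the two labels $a_x<b_x$ that appear at each $x\in\lambda\cup\nu$. In a nonempty group, $x<y$ implies $a_x<a_y$ and $b_x\le b_y$. Join $x<y$ by an edge if $b_x>a_y$.

A member of the group is a choice, for each $x$, of which labeling receives $a_x$. The choice is valid exactly when it is constant on connected components and takes the prescribed values outside $\lambda\cap\nu$. So the group has $2^c$ members, where $c$ is the number of components contained in $\lambda\cap\nu$. For the pair $(\lambda\cup\nu,\lambda\cap\nu)$ all the prescribed values agree, so the same labels again give $2^c$ members.

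Thus the coefficient of $s_{\lambda\cup\nu}\otimes s_{\lambda\cap\nu}$ is at least that of $s_\lambda\otimes s_\nu$. By Corollary 8, the difference of products equals $\sum c_Zb_Z$ with $c_Z\ge0$ and $Z\subseteq\overline{\mathrm{Gr}^{2\omega}}$.

By (F4), the forms $\xi_u$ are multiplicative and separate the homology classes of each component. So (1) shows that the displayed class equals $\sum c_Z[Z]$. Each $[Z]$ is a nonnegative combination of Schubert classes, as in Lemma 6. ∎

## References

[An] J. Anderson, *A polytope calculus for semisimple groups*, Duke Math. J. 116 (2003).

[BKK] P. Baumann, J. Kamnitzer, A. Knutson, *The Mirković–Vilonen basis and Duistermaat–Heckman measures*, Acta Math. 227 (2021); arXiv:1905.08460.

[Bo] R. Bott, *An application of the Morse theory to the topology of Lie groups*, Bull. Soc. Math. France 84 (1956).

[CCPS] S. H. Chan, H. Chen, I. Pak, D. Soskin, *Correlation inequalities for Schur positivity*, arXiv:2606.06688.

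[FMSS] W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, *Intersection theory on spherical varieties*, J. Algebraic Geom. 4 (1995).

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Gi] V. Ginzburg, *Perverse sheaves on a loop group and Langlands' duality*, arXiv:alg-geom/9511007.

[Ha] M. Haiman, *Hecke algebra characters and immanant conjectures*, J. Amer. Math. Soc. 6 (1993).

[LP] T. Lam, P. Pylyavskyy, *Temperley–Lieb pfaffinants and Schur Q-positivity conjectures*, Adv. Math. 218 (2008); arXiv:math/0612842.

[LP2] T. Lam, P. Pylyavskyy, *Cell transfer and monomial positivity*, J. Algebraic Combin. 26 (2007).

[LPP] T. Lam, A. Postnikov, P. Pylyavskyy, *Schur positivity and Schur log-concavity*, Amer. J. Math. 129 (2007).

[LR] T. Lam, K. Rietsch, *Total positivity, Schubert positivity, and geometric Satake*, J. Algebra 460 (2016).

[LS] T. Lejczyk, C. Stroppel, *A graphical description of $(D_n,A_{n-1})$ Kazhdan–Lusztig polynomials*, Glasgow Math. J. 55 (2013).

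[Lu] G. Lusztig, *Total positivity in reductive groups*, in Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).

[NP] S. Nguyen, P. Pylyavskyy, *Temperley–Lieb crystals*, arXiv:2402.18716.

[RS] B. Rhoades, M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005); *Kazhdan–Lusztig immanants and products of matrix minors*, J. Algebra 304 (2006).

[Sp] D. Speyer, *L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy*, preprint, 2026.

[YZ] Z. Yun, X. Zhu, *Integral homology of loop groups via Langlands dual groups*, Represent. Theory 15 (2011); arXiv:0909.5487.
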